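\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\newcommand{\vc}{\operatorname{\mathbf{vc}}}
\newcommand{\subw}{\operatorname{subw}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\emptyset}{\varnothing}

\title{The exponent of computing the VC-dimension\\ of degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
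We give an algorithm which determines the VC-dimension of a $d$-degenerate graph in time $n^{(\omega/6+\eps)\log d+O(1)}d^{O(d)}$ for every $\eps>0$, where $\omega$ is the exponent of matrix multiplication and $\omega/6<0.396$. The best previous bound, due to Drange, Greaves, Muzi, and Reidl, is $n^{\lceil\log d+1\rceil}d^{O(d)}$. The constant $\omega/6$ is optimal unless the Ne\v{s}et\v{r}il--Poljak algorithm for finding cliques can be improved.

Without matrix multiplication we reach, up to logarithmic factors, the time $n^{k_d/2}d^{O(d)}$, where $k_d\leq\log d+2$ is the largest $k$ with $2^{k-1}-k\leq d$. For every single $d\geq2$ this exponent is optimal among combinatorial algorithms, assuming the combinatorial clique hypothesis.

Both algorithms express shattering by a small system of sparse tables and equations. A key step in the first one is a proof that Boolean join queries with $q$ relations of size $m$ can be decided in time $m^{q/3+o(q)}$.
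\end{abstract}

\section{Introduction}

How much does sparsity help if we want to know the Vapnik--Chervonenkis (VC) dimension of a graph? The task is to find a largest \emph{shattered} set, a vertex set each of whose subsets is cut out by some neighbourhood. In general graphs exhaustive search does this in time $n^{\log n+O(1)}$, and the problem is \textsf{LOGNP}-complete~\cite{PY}. Drange, Greaves, Muzi, and Reidl~\cite{DGMR} showed that time $n^{\lceil\log d+1\rceil}d^{O(d)}$ suffices for $d$-degenerate graphs, and they gave evidence that the exponent has to grow like $\log d$. This leaves the leading constant open, as well as the exponent for any particular~$d$.

Our first result lowers the exponent to $k_d/2$, where
\[
  k_d:=\max\{k\mid 2^{k-1}-k\leq d\}
\]
(Theorem~\ref{thm:vc-comb}). For small degeneracies the two exponents compare as follows.
\begin{center}
\begin{tabular}{lccccccccc}
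$d$ & 2 & 3 & 4 & 5--8 & 9--10 & 11--16 & 17--25 & 26--32 & 33--56\\ \midrule
$\lceil\log d+1\rceil$ & 2 & 3 & 3 & 4 & 5 & 5 & 6 & 6 & 7\\
$k_d/2$ & 1.5 & 1.5 & 2 & 2 & 2 & 2.5 & 2.5 & 3 & 3
\end{tabular}
\end{center}
The algorithm is combinatorial, in the usual informal sense that it avoids fast matrix multiplication and similar algebraic tools. A combinatorial algorithm with a smaller exponent, for any one $d\geq2$, would give a combinatorial algorithm for $k_d$-\textsc{Clique} that beats exhaustive search by a polynomial factor.

Our second result covers algebraic algorithms. If $t$-\textsc{Clique} on $m$ vertices can be solved in time $O(m^{ct})$ for some $t\geq3$ and $2/3<c\leq1$, then the VC-dimension can be computed in time $n^{(c/2)\log d+O(1)}d^{O(d)}$ (Theorem~\ref{thm:vc-fast}). Triangle detection by matrix multiplication gives the leading constant $\omega/6+\eps$. This is below $0.396$ since $\omega<2.372$~\cite{ADVXXZ}, and it is at most $3/8+\eps$ by the recently announced bound $\omega\leq9/4$~\cite{OpenAI}. Together with a reduction in the other direction, it follows that the best leading constant for the VC-dimension is \emph{exactly half} of that for \textsc{Clique}, as long as the latter is at least $2/3$ (Theorem~\ref{thm:exponent}). The Ne\v{s}et\v{r}il--Poljak algorithm~\cite{NP} has the constant $\omega/3$, so it stays in this range even if $\omega=2$.

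The algorithm of~\cite{DGMR} lists candidate sets and tests them. As there can be far too many shattered sets to list within our time bounds, we instead encode the search as a system of constraints. A witness that follows its subset in the degeneracy ordering yields a table with at most $n$ rows, and every other witness yields equations. Section~\ref{sec:general} solves such systems: tables behave like a sparse instance of \textsc{Clique}, equations have small submodular width, and the two kinds can be separated at no loss in the leading constant. Section~\ref{sec:applications} contains the encoding and the lower bounds.

\medskip
\noindent\textbf{\textsf{Prior work.}}
To our knowledge the bound of~\cite{DGMR} has not been improved before. Coudert, Csik\'os, Ducoffe, and Viennot~\cite{CCDV} designed a practical algorithm for the VC-dimension, and Foucaud, Gahlawat, Mc~Inerney, and Tale~\cite{FGMT} studied other parameters, among them treewidth and maximum degree. Awofeso, Greaves, Lachish, and Reidl~\cite{AGLR} extended the search through left-neighbourhoods to the counting of large patterns.

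Treating a pattern in a degenerate graph as a join query goes back to Bressan~\cite{Bressan} and to Bera, Gishboliner, Levanzov, Seshadhri, and Shapira~\cite{BGLSS}. We also borrow colour coding and random separation~\cite{AYZ95,CCC}, the distinction between high and low degrees~\cite{AYZ97}, and the grouping of variables from~\cite{NP}.

Our lower bounds use the construction of~\cite{DGMR}, itself based on one by Downey, Evans, and Fellows~\cite{DEF}. We only add the exact count of its degeneracy and the extension to hypergraphs. In~\cite{DGMR} it is combined with a form of the Exponential Time Hypothesis, of which refutations have recently been announced (see the account in~\cite{Fischer}). We therefore state all lower bounds as reductions. The two hypotheses we use to interpret them say that $k$-\textsc{Clique} needs time $m^{\omega k/3-o(1)}$, and time $m^{k-o(1)}$ for combinatorial algorithms; see~\cite{ABV}.

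\section{Preliminaries}

We write $[k]:=\{1,\dots,k\}$ and take logarithms to base two. The notation $\Ot$ hides a factor $\log^{O(1)}n$ whose exponent is an absolute constant. All algorithms are deterministic and run on a word RAM.

Throughout, $G$ is a simple $d$-degenerate graph on $n\geq2$ vertices and $d\geq2$. We fix an ordering $<$ of its vertices in which every \emph{left-neighbourhood} $N^-(v):=\{u\in N(v)\mid u<v\}$ has at most $d$ elements. It can be found in time $O(dn)$~\cite{MB}. A vertex $w$ is a \emph{witness} for a subset $X$ of $S\subseteq V(G)$ if $N(w)\cap S=X$; we allow $w\in S$. The set $S$ is \emph{shattered} if all its subsets have witnesses, and $\vc(G)$ is the largest size of a shattered set.

Note that $2^{k-1}-k$ counts the subsets of $[k]$ that have at least three elements and contain a given one. The definition of $k_d$ gives $k_d\geq3$ and
\begin{equation}\label{eq:kd}
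  2^{k_d-2}\leq d<2^{k_d},
\end{equation}
where the first inequality uses $d\geq2$ if $k_d=3$ and $k_d\leq2^{k_d-2}$ otherwise.

\begin{proposition}[Drange, Greaves, Muzi, and Reidl~\cite{DGMR}]\label{prop:test}
We have $\vc(G)\leq d+1$. With $O(d2^dn)$ time for preprocessing, any given set $S$ can be tested for being shattered in time $O(|S|2^{|S|}+d|S|^2)$.
\end{proposition}

\begin{proposition}[{\cite{AYZ95}, see \cite[Section~5.6]{Cygan}}]\label{prop:hash}
In time $\ell^{O(1)}n\log n$ one can construct $\ell^{O(1)}\log n$ maps $[n]\to[\ell^2]$ such that every set of at most $\ell$ elements is mapped injectively by one of them.
\end{proposition}

\subsection{Join queries}

A \emph{join query} consists of a hypergraph $\mathcal H$, whose vertices are called \emph{attributes}, and a relation on each hyperedge. An \emph{answer} assigns values to the attributes so that its restriction to every hyperedge belongs to the relation there. We need the following special case of worst-case optimal joins.

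\begin{proposition}[Ngo, Porat, R\'e, and Rudra~\cite{NPRR}]\label{prop:join}
Consider a join query with $a$ attributes and $q\geq2$ relations of at most $n$ tuples each. If every attribute occurs in at least two relations, then all answers can be listed in time $(aq)^{O(1)}\Ot(n^{q/2})$.
\end{proposition}

A \emph{tree decomposition} of $\mathcal H$ is a tree of attribute sets, the \emph{bags}, in which every hyperedge lies inside a bag and the bags containing any one attribute form a subtree. Call a function $h$ on attribute sets \emph{admissible} if it is monotone and submodular, $h(\emptyset)=0$, and $h(E)\leq1$ for all hyperedges $E$. The \emph{submodular width} $\subw(\mathcal H)$, introduced by Marx~\cite{Marx}, is the least $w$ such that for every admissible $h$ some tree decomposition has $h(B)\leq w$ for all its bags $B$.

\begin{proposition}[Abo Khamis, Ngo, and Suciu~\cite{PANDA}]\label{prop:panda}
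For fixed $\mathcal H$ and relations of at most $m$ tuples each, the existence of an answer can be decided in time $O(m^{\subw(\mathcal H)}\log^Cm)$, where $C$ depends only on $\mathcal H$.
\end{proposition}

\subsection{Systems and stars}

\begin{definition}[System]
A \emph{system} has variables $x_1,\dots,x_k$ with domains $D_1,\dots,D_k$ of at most $n$ values each, and two kinds of constraints.
\begin{itemize}
\item A \emph{table} on $X\subseteq[k]$ is a list of at most $n$ tuples, one of which must equal $(x_i)_{i\in X}$.
\item An \emph{equation} between $i\neq j$ has the form $f_{ij}(x_i)=f_{ji}(x_j)$, where the two functions are given by their lists of values.
\end{itemize}
A \emph{solution} is an assignment that satisfies all constraints. To \emph{solve} the system is to decide whether a solution exists.
\end{definition}

We identify variables with their indices and keep systems in a normal form. Tables on the same set are intersected and tables on one variable are absorbed into its domain. Several equations between the same two variables become a single equation between tuples, whose values we rename to elements of $[2n]$. A missing equation is one between constant functions. After sorting the tables, an assignment can be checked in time $2^{O(k)}\Ot(1)$. If we \emph{fix} the values of some variables, then either a constraint is violated or we obtain a system on the remaining variables. This takes time $2^{O(k)}\Ot(n)$.

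Let $\cK_q$ be the hypergraph whose attributes are the unordered pairs $ij$ of distinct elements of $[q]$ and whose hyperedges are the sets $E_i:=\{ij\mid j\neq i\}$. A system with $q$ variables and no tables has a solution if and only if the join query on $\cK_q$ with the relations $\{(f_{ij}(a))_{j\neq i}\mid a\in D_i\}$ has an answer.

\begin{definition}[Star, candidate]
Two variables are \emph{linked} if some table contains both. A \emph{star} $T$ consists of a variable, its \emph{centre}, and zero or more \emph{leaves}, each linked to the centre by a designated table. A \emph{candidate} for $T$ assigns domain values to its variables so that, for each leaf, the values of the centre and the leaf occur together in a tuple of the designated table. We write $\#T$ for the number of candidates and call $T$ \emph{thin} if $\#T\leq n^{|T|/2}$.
\end{definition}

Every star with two variables is thin, and so is a single variable with at most $\sqrt n$ values. Once the centre has a value, the leaves can be chosen independently. Hence candidates can be counted in polynomial time and listed in time $k^{O(1)}\Ot(n+\#T)$.

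\section{General algorithms for tables and equations}\label{sec:general}

This section makes no reference to degenerate graphs. Its aim is to prove the following two theorems.

\begin{theorem}\label{thm:sys-comb}
A system with $k\geq2$ variables can be solved by a combinatorial algorithm in time $2^{O(k^2)}\Ot(n^{k/2})$.
\end{theorem}

\begin{theorem}\label{thm:sys-fast}
Fix $t\geq3$ and $1/3<\gamma\leq1/2$ such that $t$-\textsc{Clique} on $m$ vertices can be solved in time $O(m^{2\gamma t})$. Then a system with $k$ variables can be solved in time $2^{O(k^2)}n^{\gamma k+O(1)}$. The additive constant in the exponent of $n$ depends only on $t$ and on a positive lower bound for $\gamma-1/3$.
\end{theorem}

Both algorithms start from the same decomposition.

\begin{lemma}\label{lem:split}
In time $2^{O(k^2)}\Ot(n)$ we can replace a system by at most $2^{k^2}$ systems, obtained by shrinking its domains, which together have the same solutions. In each of them the variables are partitioned into
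\begin{itemize}
\item a set $P$ of variables with at most $\sqrt n$ values each,
\item a set $L$ of variables that are linked only to variables in $P$, and
\item a family $\cT$ of thin stars.
\end{itemize}
\end{lemma}
\begin{proof}
Call a value of $x_i$ \emph{heavy} in a table if more than $\sqrt n$ of its tuples assign this value to $x_i$. In each table $x_i$ has at most $\sqrt n$ heavy values, and $x_i$ occurs in at most $2^{k-1}$ tables. Thus $D_i$ is covered by at most $2^{k-1}$ heavy sets of size at most $\sqrt n$ and one \emph{light} set, which holds the values that are heavy nowhere. We restrict each domain to one of these sets in all possible ways.

Let $P$ contain the variables restricted to a heavy set. Consider the graph of links among the other variables and let $L$ be its set of isolated vertices. An inclusion-minimal edge cover of the non-isolated vertices partitions them into stars with at least one leaf each; these form $\cT$. In such a star $T$ there are at most $n$ choices for the centre together with the first leaf. As the value of the centre is light, there are then at most $\sqrt n$ choices for each further leaf. So $\#T\leq n^{1+(|T|-2)/2}$ and $T$ is thin.
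\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sys-comb}]
Consider one of the systems from Lemma~\ref{lem:split}. If $L$ consists of a single variable and it is linked to some $p\in P$, we remove the two from $L$ and $P$ and make them a thin star. We regard the remaining variables of $P$ as thin stars as well. Now we run through all combinations of candidates for the stars, of which there are at most $n^{(k-|L|)/2}$.

If $L=\emptyset$, we check each combination. If $L=\{i\}$, then $i$ occurs in no table. We sort $D_i$ once by the key $(f_{ij}(a))_{j\neq i}$. For each combination we check the constraints that avoid $i$ and search for the key $(f_{ji}(x_j))_{j\neq i}$. If $|L|\geq2$, we fix the values of the combination. No table contains two variables of $L$, so only equations remain. Every attribute of $\cK_{|L|}$ lies in two hyperedges, so by Proposition~\ref{prop:join} fixing and solving take time $2^{O(k)}\Ot(n^{|L|/2})$ per combination. In all cases the total is $2^{O(k)}\Ot(n^{k/2})$ per system.
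\end{proof}

For Theorem~\ref{thm:sys-fast} we have to solve equations faster than by listing all answers. The idea is to process the relations in random order. If they share little information, then little has to be remembered across a cut. If they share much, then each relation is largely determined by its predecessors.

\begin{lemma}\label{lem:subw}
For $q\geq3$ we have $\subw(\cK_q)\leq q/3+\sqrt{2q\ln q}+1$.
\end{lemma}
\begin{proof}
Let $h$ be admissible. For $A\subseteq[q]$ let $\partial A$ be the set of pairs with exactly one element in $A$. An ordering $i_1,\dots,i_q$ of $[q]$ yields a path of bags
\[
  B_s:=\partial\{i_1,\dots,i_{s-1}\}\cup E_{i_s},\qquad s\in[q].
\]
For $r<s$ the attribute $i_ri_s$ lies exactly in $B_r,\dots,B_s$, so this is a tree decomposition. As $h$ is subadditive and $h(E_i)\leq1$, it suffices to find an ordering in which every prefix $A$ has $h(\partial A)\leq q/3+\sqrt{2q\ln q}$.

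Draw $\tau_1,\dots,\tau_q$ independently and uniformly from $[0,1]$, order $[q]$ by these numbers, and let $A_p:=\{i\mid\tau_i\leq p\}$. We claim that
\begin{equation}\label{eq:mean}
  b(p):=\Ex\,h(\partial A_p)\leq q/3\qquad\text{for all }p\in[0,1].
\end{equation}
A set and its complement have the same boundary, so $b(p)=b(1-p)$ and we may assume $p\leq1/2$.

Let $E_i(u)$ contain each element of $E_i$ independently with probability $u$, and put $\varphi(u):=\sum_i\Ex\,h(E_i(u))$. Then $\varphi(0)=0$ and $\varphi$ is concave, a standard fact~\cite{CCPV}. Indeed, if each element has its own probability, then the expectation is multilinear in these probabilities and its mixed second derivatives are non-positive by submodularity.

We bound $b(p)$ in two ways. First, $\partial A_p$ is the union of the sets $\{ij\mid j\neq i,\ \tau_j>p\}$ over $i\in A_p$. Such a set is independent of $\tau_i$ and distributed like $E_i(1-p)$. Subadditivity gives
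\begin{equation}\label{eq:first}
  b(p)\leq p\,\varphi(1-p).
\end{equation}
Second, $\partial A_p\subseteq\bigcup_{i\in A_p}E_i$. We build this union in the random order. When $E_i$ is added, its intersection with the earlier hyperedges is $F_i:=\{ij\mid\tau_j<\tau_i\}$, so by submodularity $h$ grows by at most $h(E_i)-h(F_i)\leq1-h(F_i)$. Conditioned on $\tau_i=u$, the set $F_i$ is distributed like $E_i(u)$. Therefore
\begin{equation}\label{eq:second}
  b(p)\leq pq-\int_0^p\varphi(u)\,du.
\end{equation}
For $u\leq p\leq1-p$, concavity gives $\varphi(u)\geq\frac{u}{1-p}\varphi(1-p)$. Using~\eqref{eq:first}, the integral is thus at least $\frac{p^2}{2(1-p)}\varphi(1-p)\geq\frac{p}{2(1-p)}b(p)$. Substituting into~\eqref{eq:second} and rearranging, we find
\[
  b(p)\leq\frac{2p(1-p)}{2-p}\,q\leq\frac q3,
\]
where the last step is equivalent to $(1-2p)(2-3p)\geq0$. This proves~\eqref{eq:mean}.

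Changing $\tau_i$ alters $\partial A_p$ only inside $E_i$ and hence alters $h(\partial A_p)$ by at most one. By McDiarmid's inequality~\cite{McD}, $h(\partial A_p)$ exceeds its mean by $\lambda$ with probability at most $e^{-2\lambda^2/q}$, which is $q^{-4}$ for $\lambda=\sqrt{2q\ln q}$. So the desired bound holds for all $p=j/q^2$, $j\in[q^2]$, except with probability $q^{-2}$. The probability that two of the $\tau_i$ fall into the same cell of this grid is at most $\binom q2/q^2<1/2$. If no two do, every non-empty prefix equals $A_p$ for a grid point $p$. Hence a suitable ordering exists.
\end{proof}

Any join query with $q$ relations is a system of equations: choose one tuple per relation so that every two agree on their common attributes. Lemma~\ref{lem:subw} and Proposition~\ref{prop:panda} thus decide it with exponent $q/3+o(q)$. We need a version for domains of unequal size.

\begin{lemma}\label{lem:equations}
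Let $1/3<\gamma\leq1/2$. A system without tables and with $M:=\prod_i|D_i|\geq1$ can be solved in time $(kn)^{O(1)}M^\gamma$, where the constant in the exponent depends only on a positive lower bound for $\gamma-1/3$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:subw} we can choose a constant $q$ with $\subw(\cK_q)+1\leq\gamma q$. Distribute the variables one by one into $q$ groups, always extending the group whose product of domain sizes is smallest. That product is at most $M^{1/q}$, so in the end every group has at most $m:=nM^{1/q}$ assignments.

Replace each group by one variable whose values are the assignments that satisfy the equations inside the group. The equations between two groups combine into a single one. We obtain a join query on $\cK_q$ with relations of size at most $m$, which Proposition~\ref{prop:panda} decides in time $O(m^{\gamma q})=O(n^qM^\gamma)$.
\end{proof}

The next lemma is the only place where the algorithm for \textsc{Clique} is used.

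\begin{lemma}\label{lem:stars}
Let $t$ and $\gamma$ be as in Theorem~\ref{thm:sys-fast}. Suppose that all tables of a system have two variables and that the variables are partitioned into stars $T$ with $M:=\prod_T\#T\geq1$. Then the system can be solved in time $k^{O(1)}n^{O(t)}M^{2\gamma}$.
\end{lemma}
\begin{proof}
Represent the stars by consecutive intervals of lengths $\log\#T$ that fill $[0,\log M]$, and cut $[0,\log M]$ into $t$ segments of equal length. At most $t-1$ intervals have a cut point in their interior. We call their stars \emph{broken} and branch on the values of their centres, which gives at most $n^{t-1}$ branches.

Consider a branch in which no domain has become empty. The domain sizes of the leaves of a broken star $T$ now multiply to at most $\#T$. We can therefore represent these leaves by consecutive intervals of lengths $\log|D_i|\leq\log n$ inside the interval of $T$. Assign each such leaf, viewed as a star of its own, to a segment that contains the left end of its interval. Assign each unbroken star to a segment that contains its interval. Every segment receives intervals of total length at most $(\log M)/t+\log n$. We have thus formed $t$ groups of stars, each with at most $m:=nM^{1/t}$ combinations of candidates.

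Build a $t$-partite graph with one part per group. Its vertices are the combinations that satisfy all constraints inside their group. Two vertices from different parts are adjacent if together they satisfy all constraints between their groups. Every constraint has two variables, so the $t$-cliques of this graph are exactly the solutions in this branch. Building the graph takes time $k^{O(1)}\Ot(m^2)$, and $2\leq2\gamma t$. Searching it takes time $O(m^{2\gamma t})=O(n^tM^{2\gamma})$.
\end{proof}

It remains to break a general system into one part for each of the last two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:sys-fast}]
The algorithm branches in three steps.

\smallskip\noindent\textbf{Step 1.} \emph{Removing wide tables.}
While some table has at least three variables, pick three of them and branch on the at most $n$ triples of values that the table allows. Each round multiplies the number of branches by at most $n\leq n^{3\gamma}$ and removes three variables. It is therefore enough to prove the theorem for systems whose tables all have two variables. We apply Lemma~\ref{lem:split} to such a system and consider one outcome, with partition $P$, $L$, $\cT$.

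\smallskip\noindent\textbf{Step 2.} \emph{Removing the links of $L$.}
By K\H{o}nig's theorem, the bipartite graph of links between $L$ and $P$ has a matching and a vertex cover $C$ that consists of exactly one end of each matching edge. Add to $\cT$ every matching edge whose end in $L$ belongs to $C$, and every unmatched variable of $P$. All of these are thin stars. With $I:=L\setminus C$ and $Q:=P\cap C$, the variables are now partitioned into $I$, $Q$, and the stars of $\cT$. Variables in $I$ are linked only to variables in $Q$, and each $p\in Q$ is matched to its own partner in $I$.

We define the \emph{weight} of a branch, in terms of its current domains, as
\[
  \mu:=\prod_{i\in I}|D_i|^{\gamma}\cdot\prod_{T\in\cT}(\#T)^{2\gamma}.
\]
Branches of weight zero have no solution and are discarded at once. All others have weight at least one.

Branch on the values of all variables in $Q$, in at most $n^{|Q|/2}\leq n^{k/4}$ ways. For $p\in Q$ and $a\in D_p$, let $\deg_p(a)$ be the number of tuples with $x_p=a$ in the table on $p$ and its partner. Fixing $x_p=a$ leaves the partner at most $\deg_p(a)$ values. By concavity, $|D_p|\leq\sqrt n$, and $\gamma\geq1/3$,
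\[
  \sum_{a\in D_p}\deg_p(a)^\gamma\leq|D_p|^{1-\gamma}n^\gamma\leq n^{(1+\gamma)/2}\leq n^{2\gamma}.
\]
Every other variable of $I$ contributes a factor of at most $n^\gamma$ to the weight, and every star $T$ a factor of at most $n^{\gamma|T|}$ because it is thin. The weights of all branches therefore sum to at most
\begin{equation}\label{eq:weight}
  n^{\gamma(k-2|Q|)}\prod_{p\in Q}\sum_{a\in D_p}\deg_p(a)^\gamma\leq n^{\gamma k}.
\end{equation}
From now on no table contains a variable of $I$.

\smallskip\noindent\textbf{Step 3.} \emph{Separating $I$ from the stars.}
Go through all pairs of a variable $i\in I$ and a variable $j$ in a star $T\in\cT$. For each pair, branch on the common value $z$ of the two sides of their equation. That is, restrict $D_i$ to $f_{ij}^{-1}(z)$ and $D_j$ to $f_{ji}^{-1}(z)$. Let $\alpha_z$ be the surviving fraction of $D_i$ and $\beta_z$ the surviving fraction of the candidates for $T$, so that $\sum_z\alpha_z=\sum_z\beta_z=1$. In branch $z$ the weight is multiplied by $\alpha_z^\gamma\beta_z^{2\gamma}$, and
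\[
  \sum_z\alpha_z^{\gamma}\beta_z^{2\gamma}
  \leq\sum_z\alpha_z^{1/3}\beta_z^{2/3}
  \leq\sum_z\Big(\frac{\alpha_z}3+\frac{2\beta_z}3\Big)=1.
\]
So the total weight never grows. By~\eqref{eq:weight}, each of the at most $k^2$ levels of this branching has at most $n^{\gamma k}$ surviving nodes, and each node is processed in polynomial time.

\smallskip
In a final branch all equations between $I$ and the stars hold automatically. The system thus falls apart into a system without tables on $I$ and a system on the stars. We solve them by Lemmas~\ref{lem:equations} and~\ref{lem:stars}. Both products in the definition of $\mu$ are at least one, so this takes time $(kn)^{O(1)}\mu$. Summing over all branches gives $(kn)^{O(1)}n^{\gamma k}$ for each of the at most $2^{k^2}$ outcomes of Lemma~\ref{lem:split}.
\end{proof}

\section{Applications to the VC-dimension}\label{sec:applications}

\subsection{Finding large shattered sets}

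Drange et al.\ cover a large shattered set by the left-neighbourhoods of $\lceil\log d+1\rceil$ witnesses. Slightly above their size threshold, two witnesses are enough.

\begin{lemma}\label{lem:large}
Every shattered set $S$ with $2^{|S|-2}>d$ lies in the union of two left-neighbourhoods. Consequently, all shattered sets of size at least $k_d+2$ can be listed in time $2^{O(d)}n^2$.
\end{lemma}
\begin{proof}
Let $s$ be the last vertex of $S$. The subsets of $S$ that contain $s$ form $2^{|S|-2}$ disjoint pairs $\{X,(S\setminus X)\cup\{s\}\}$. Choose a witness for each of these subsets. The witnesses are distinct neighbours of $s$, so at most $d$ of them precede $s$. For some pair both witnesses therefore follow $s$, and with it all of $S$. Their left-neighbourhoods cover $S$.

By~\eqref{eq:kd} this applies whenever $|S|\geq k_d+2$. For all vertices $w,w'$ we test the at most $4^d$ subsets of $N^-(w)\cup N^-(w')$ with Proposition~\ref{prop:test}.
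\end{proof}

\subsection{Finding small shattered sets}

Now let $k\leq k_d+1$, so that $2^k\leq8d$. A \emph{layout} splits every $X\subseteq[k]$ into two parts $X^-$ and $X^+$. A shattered set $s_1<\dots<s_k$ \emph{has} this layout if every subset $\{s_i\mid i\in X\}$ has a witness $w_X$ such that $s_i<w_X$ for $i\in X^-$ and $w_X<s_i$ for $i\in X^+$. Every shattered set has a layout, and there are at most $2^{k2^k}=d^{O(d)}$ layouts.

\begin{lemma}\label{lem:encode}
Given $k\leq k_d+1$ and a layout, we can construct $d^{O(d)}\log n$ systems with $k$ variables in time $d^{O(d)}\Ot(n)$ such that the following holds.
\begin{enumerate}
\item Every solution of any of the systems is a shattered set of size $k$.
\item If some shattered set has the layout, then one of the systems has a solution.
\item Let $|X|\geq2$. If $X^+=\emptyset$, then each system has a table on $X$. Otherwise, for every $i\in X^-$, each system prescribes $x_i$ as a given function of another variable.
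\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell:=(k+2^k)(d+1)$. We construct one system for each colouring $c\colon V(G)\to[\ell^2]$ from Proposition~\ref{prop:hash} and each choice of colours $\chi_i$, $i\in[k]$, and $\chi_X$, $X\subseteq[k]$, which need not be distinct. As $k+2^k=O(d)$, there are $d^{O(d)}\log n$ such choices. Define the following sets.
\begin{itemize}
\item $D_i$ contains the vertices $v$ of colour $\chi_i$ such that, for all $X$, the number of left-neighbours of $v$ with colour $\chi_X$ is one if $i\in X^+$ and zero otherwise. In the first case call this neighbour $g_X(v)$.
\item $W_X$ contains the vertices $w$ of colour $\chi_X$ such that, for all $i$, the number of left-neighbours of $w$ with colour $\chi_i$ is one if $i\in X^-$ and zero otherwise. In the first case call this neighbour $g_i(w)$.
\end{itemize}
We discard the choice if $W_\emptyset$ is empty. Otherwise $x_i$ receives the domain $D_i$, and every non-empty $X$ contributes constraints. If $X^+=\emptyset$, we add the table $\{(g_i(w))_{i\in X}\mid w\in W_X\}$. If not, we pick some $j\in X^+$, delete from $D_j$ all $v$ with $g_X(v)\notin W_X$, and add the equations
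\[
  g_X(x_i)=g_X(x_j)\quad(i\in X^+\setminus\{j\}),\qquad
  x_i=g_i(g_X(x_j))\quad(i\in X^-).
\]
This gives the third property.

Consider a solution and a set $X\subseteq[k]$. By construction some $w\in W_X$ is adjacent to $x_i$ for all $i\in X$. For $i\notin X$, the vertex $x_i$ has no left-neighbour of the colour of $w$, and $w$ has no left-neighbour of the colour of $x_i$. So $x_i\in N(w)$ if and only if $i\in X$. The singletons $X$ show that the $x_i$ are distinct, and the first property follows.

Finally, let $s_1<\dots<s_k$ be shattered with witnesses $w_X$ that conform to the layout. These vertices and their left-neighbours number at most $\ell$, so some colouring $c$ is injective on them. Choose $\chi_i=c(s_i)$ and $\chi_X=c(w_X)$. A left-neighbour of $s_i$ with colour $\chi_X$ can only be $w_X$, and $w_X\in N^-(s_i)$ holds exactly if $i\in X^+$. Likewise, a left-neighbour of $w_X$ with colour $\chi_i$ can only be $s_i$, and $s_i\in N^-(w_X)$ holds exactly if $i\in X^-$. Hence $s_i\in D_i$ and $w_X\in W_X$, with $g_X(s_i)=w_X$ and $g_i(w_X)=s_i$ wherever these are defined. So $(s_1,\dots,s_k)$ is a solution.
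\end{proof}

\begin{theorem}\label{thm:vc-comb}
For $d\geq2$, a combinatorial algorithm computes the VC-dimension of a $d$-degenerate graph on $n$ vertices in time $d^{O(d)}\Ot(n^{k_d/2})$.
\end{theorem}
\begin{proof}
For each $k\in[d+1]$ we decide whether a shattered set of size $k$ exists. For $k\leq k_d$ we apply Lemma~\ref{lem:encode} to all layouts and solve the systems by Theorem~\ref{thm:sys-comb}, or directly if $k=1$. Sizes $k\geq k_d+2\geq5$ only occur if $d\geq4$. Then $k_d\geq4$, and Lemma~\ref{lem:large} is fast enough.

This leaves $k=k_d+1$. Let $s_1<\dots<s_k$ be shattered. Each $s_i$ is adjacent to $2^{k-1}-k>d$ witnesses $w_X$ with $|X|\geq3$, and one of them must follow $s_i$. So for every $i$ the layout has a set $X_i$ with $|X_i|\geq3$ and $i\in X_i^-$. Since $s_k$ is the last vertex, $X_k^+=\emptyset$. We apply Lemma~\ref{lem:encode} only to layouts with these properties. Each resulting system has a table on $X:=X_k$.

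\smallskip\noindent\textbf{Case 1.} $k\geq5$.
Branch on the at most $n$ triples of values which this table allows for three of its variables. Theorem~\ref{thm:sys-comb} applies to the remaining $k-3\geq2$ variables, and the exponent is $1+(k-3)/2=k_d/2$.

\smallskip\noindent\textbf{Case 2.} $k=4$.
We have to reach the exponent $3/2$. If some table has four variables, we check its tuples. Otherwise $|X|=3$; let $i$ be the variable outside $X$ and $Y:=X_i$. If $Y^+\neq\emptyset$, then every tuple of the table on $X$ determines $x_i$, which again leaves at most $n$ assignments to check. So assume $Y^+=\emptyset$. Then there is a table on $Y$, and $Y=(X\setminus\{j\})\cup\{i\}$ for some $j\in X$.

If some table contains both $i$ and $j$, we project it to $\{i,j\}$. This projection and the tables on $X$ and $Y$ cover every variable twice. Proposition~\ref{prop:join} lists the assignments that satisfy all three in time $\Ot(n^{3/2})$, and we check each. If there is no such table, then the equation between $i$ and $j$ is the only constraint that lies neither inside $X$ nor inside $Y$. We filter the tables on $X$ and $Y$ by the domains and by the constraints inside these sets. By sorting, we then look for two tuples that agree on $X\cap Y$ and satisfy $f_{ij}(x_i)=f_{ji}(x_j)$.
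\end{proof}

\begin{theorem}\label{thm:vc-fast}
Fix $t\geq3$ and $1/3<\gamma\leq1/2$ such that $t$-\textsc{Clique} on $m$ vertices can be solved in time $O(m^{2\gamma t})$. Then the VC-dimension of a $d$-degenerate graph on $n$ vertices can be computed in time $n^{\gamma\log d+O(1)}d^{O(d)}$. The additive constant in the exponent of $n$ depends only on $t$ and on a positive lower bound for $\gamma-1/3$.
\end{theorem}
\begin{proof}
Sizes $k\geq k_d+2$ are covered by Lemma~\ref{lem:large}. For $k\leq k_d+1\leq\log d+3$ we apply Lemma~\ref{lem:encode} to all layouts and solve the systems by Theorem~\ref{thm:sys-fast}.
\end{proof}

Triangles can be detected in time $O(m^{\omega+\eps})$ and $\omega\geq2$, so the case $t=3$ gives our main bound.

\begin{corollary}
For every $\eps>0$, the VC-dimension of a $d$-degenerate graph on $n$ vertices can be computed in time $n^{(\omega/6+\eps)\log d+O(1)}d^{O(d)}$.
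\end{corollary}

\subsection{Matching lower bounds}

A \emph{$k$-clique} in an $r$-uniform hypergraph is a set of $k$ vertices all of whose $r$-subsets are edges. For $r=2$ the following is essentially the construction of~\cite{DGMR,DEF}.

\begin{lemma}\label{lem:lower}
Fix $k>r\geq2$. From an $r$-uniform hypergraph $H$ on $m$ vertices we can construct, in time $O(m^r)$, a graph $G$ with $O(m^r)$ vertices and degeneracy at most $\max\{r,2^{k-1}-k\}$ such that $\vc(G)\geq k$ if and only if $H$ has a $k$-clique.
\end{lemma}
\begin{proof}
The graph is bipartite with sides $U:=V(H)\times[k]$ and $A\cup W$. For every $X\subseteq[k]$ with $|X|>r$, the set $A$ has a vertex with neighbourhood $V(H)\times X$. The set $W$ has a vertex with neighbourhood $Z$ for every $Z\subseteq U$ with $|Z|<r$, and for every $r$-set $Z\subseteq U$ whose first coordinates are distinct and form an edge of $H$. If we list $A$, then $U$, then $W$, the left-degrees are at most $2^{k-1}-k$ in $U$ and at most $r$ in $W$.

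If $u_1,\dots,u_k$ is a clique, then $\{(u_i,i)\mid i\in[k]\}$ is shattered. Its subsets of size at most $r$ have witnesses in $W$, and the others have witnesses in $A$.

Conversely, if $\vc(G)\geq k$, then some set $S$ of size exactly $k$ is shattered. Its vertices have a common neighbour and so lie on one side. They have degree at least $2^{k-1}>r$, so none is in $W$. Also $S\not\subseteq A$, because neighbourhoods meet $A$ in at most $k+1<2^k$ different sets. Hence $S\subseteq U$. Exactly $|A|$ subsets of $S$ have more than $r$ elements, and their witnesses must lie in $A$. This uses up all of $A$, so every $r$-subset of $S$ has a witness in $W$. The first coordinates of $S$ are therefore distinct and form a clique.
\end{proof}

To compare the upper and lower bounds, let $\nu(d)$ be the infimum of all $c\geq1$ such that the VC-dimension of $d$-degenerate graphs can be computed in time $O(n^c)$. Let $e_r(k)$ be the infimum of all $c\geq r$ such that $k$-cliques in $r$-uniform hypergraphs can be detected in time $O(m^c)$, and put $\kappa_r:=\inf_{k>r}e_r(k)/k$. We have $\kappa_2\leq\omega/3$, and the clique hypothesis asserts equality.

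\begin{theorem}\label{thm:exponent}
For all $d\geq2$ we have $e_2(k_d)/2\leq\nu(d)\leq k_d/2$. As $d\to\infty$, the following holds.
\begin{enumerate}
\item $\frac{\kappa_2}{2}\log d\leq\nu(d)\leq\big(\max\{\frac{\kappa_2}2,\frac13\}+o(1)\big)\log d$.
\item If $\kappa_2=\omega/3$ and $\omega>2$, then $\nu(d)=\frac\omega6\log d+O(1)$.
\item $\nu(d)=o(\log d)$ if and only if $\kappa_r=0$ for all $r\geq2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Whenever $d\geq r$ and $k_d>r$, Lemma~\ref{lem:lower} with $k=k_d$ and~\eqref{eq:kd} give
\begin{equation}\label{eq:lower}
  \nu(d)\geq\frac{e_r(k_d)}r\geq\frac{\kappa_r}r\log d.
\end{equation}
For $r=2$ this holds for all $d\geq2$. The bound $\nu(d)\leq k_d/2$ follows from Theorem~\ref{thm:vc-comb}.

For every $\gamma$ with $\max\{\kappa_2/2,1/3\}<\gamma\leq1/2$ there is a $t\geq3$ with $e_2(t)<2\gamma t$. Theorem~\ref{thm:vc-fast} then gives the first statement. For the second, take $t=3$ and let $\gamma$ decrease to $\omega/6$. The additive constant stays bounded because $\gamma-1/3\geq(\omega-2)/6$.

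One direction of the third statement is~\eqref{eq:lower}. For the other, fix $r\geq2$. As $\kappa_r=0$, we can choose $t>r$ with $e_r(t)<t/(r+1)$. Given a system with $k$ variables, we proceed as in Step~1 of the proof of Theorem~\ref{thm:sys-fast}, but fix $r+1$ variables of a table at a time. This yields at most $n^{(k-k')/(r+1)}$ systems with $k'$ variables in which all constraints have at most $r$ variables.

Split these variables evenly into $t$ groups and take the assignments of the groups as vertices. Let $r$ vertices from different groups form an edge if together they violate no constraint. The $t$-cliques of this hypergraph are the solutions, and it has at most $tn^{k'/t+1}$ vertices. Hence the original system is solved with exponent $k/(r+1)+O(t)$. Lemmas~\ref{lem:large} and~\ref{lem:encode} now give $\limsup_d\nu(d)/\log d\leq1/(r+1)$, and $r$ was arbitrary.
\end{proof}

The reduction in Lemma~\ref{lem:lower} is combinatorial. For any $d\geq2$ and $0<\eps\leq1/2$, a combinatorial algorithm with running time $O(n^{k_d/2-\eps})$ would thus solve $k_d$-\textsc{Clique} combinatorially in time $O(m^{k_d-2\eps})$. In this sense the exponent of Theorem~\ref{thm:vc-comb} is optimal for every $d\geq2$.

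\section{Conclusion}

We have lowered the exponent for the VC-dimension of $d$-degenerate graphs from $\lceil\log d+1\rceil$ to $k_d/2$ by combinatorial means, and to $(\omega/6+\eps)\log d+O(1)$ with matrix multiplication. Improving the first exponent combinatorially, or the leading constant of the second by any method, requires a faster algorithm for \textsc{Clique}. Conversely, progress on \textsc{Clique} carries over until the leading constant reaches $1/3$.

We have not determined the leading constant in the event that $\kappa_2<2/3$. By~\eqref{eq:lower} it is at least $\kappa_3/3$, so removing the term $1/3$ from Theorem~\ref{thm:exponent} would prove $\kappa_3\leq\frac32\kappa_2$. We know of no such relation, and even $\kappa_3<1$ is very recent~\cite{ALPPW,CIMY,Fischer}.

Our results are theoretical: the additive constant in Theorem~\ref{thm:vc-fast} is large, and colour coding is costly. It would be interesting to keep our exponents while replacing the factor $d^{O(d)}$ by $2^{O(d)}$, as Lemma~\ref{lem:large} does for large shattered sets.

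\end{document}
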